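\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hJ}{\widehat J}
\newcommand{\hG}{\widehat G}
\newcommand{\hv}{\widehat v}

\begin{document}

\title{Free energy fluctuations and Gibbs measures of spherical\\ mixed $p$-spin models with heavy-tailed interaction}
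\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spherical mixed $p$-spin models whose couplings of degree $p\ge3$ are independent and may have a heavy tail of any exponent. At every positive temperature, the system is in one of two phases, according to whether its largest couplings exceed explicit thresholds. Below the thresholds, the model can be coupled with the Gaussian model so that the log-partition functions differ by $o(1)$ and any fixed number of Gibbs samples coincide with probability tending to one. No assumption is made on replica symmetry breaking. Above the thresholds, the Gibbs measure condenses on a single coupling. For the pure model, we find a second transition inside the condensed phase, at tail exponent $p$, where a mixture of $2^{p-1}$ states collapses to one state up to sign.

\textbf{keywords}: Heavy-tailed tensor, Spherical spin glass, Free energy, Gibbs measure, Universality, Phase transition
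\end{abstract}

\section{Introduction}

The spherical spin glass was introduced for pair interactions by Kosterlitz, Thouless, and Jones \cite{KTJ}, and for $p$-spin interactions by Crisanti and Sommers \cite{CS}. Its Hamiltonian is a random polynomial on the sphere $S_N=\{\sigma\in\R^N:|\sigma|^2=N\}$. For Gaussian coefficients the model is well understood. The limiting free energy is given by a variational formula \cite{Tal,Chen}, and in many cases the pure states and the fluctuations of the free energy are also known \cite{BL,Subag,BSZ}.

It is natural to ask how much of this picture depends on the Gaussian assumption. The question is delicate on the sphere, because a few spins can be as large as $\sqrt N$, and a single large coupling can then compete with all the others. For the $2$-spin model with tail exponent $\alpha<2$, Kim and Lee \cite{KL} showed that this produces a \emph{random} phase transition. There are two events, both of positive limiting probability. On the first, $\log Z_N$ has fluctuations of order one. On the second, it has fluctuations of order $N$, governed by the largest eigenvalue of the interaction matrix.

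The analysis in \cite{KL} rests on a contour integral over the eigenvalues, which has no analogue for $p\geq3$. These are, however, the degrees that create a complex energy landscape and replica symmetry breaking. For such models the known comparisons with the Gaussian free energy hold to leading order. Sawhney and Sellke \cite{SS} proved that $N^{-1}\log Z_N$ has the Gaussian limit if the couplings of degree $p$ have tail $o(s^{-2p})$. With slightly more moments they bounded the error in $\log Z_N$ by $N^{1-c}$. Kim \cite{Kim26} found the limit of $N^{-1}\log Z_N$ for regularly varying tails. This precision does not determine the fluctuations, which can be of order one, or the weights of the pure states, which depend on energy differences of order one.

In this paper, we reduce the error to $o(1)$ and compare the Gibbs measures themselves, up to the exact point at which a large coupling takes over.

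\subsection{Main contribution}

We construct an event $F_1$, defined by the largest couplings, and its complement $F_2$, with the following properties.
\begin{itemize}
\item (Theorem \ref{main}.(ii)) Given $F_1$, the model is asymptotically indistinguishable from the Gaussian model. The law of $\log Z_N$ is the same up to $o(1)$, and the disorder-averaged law of $k$ Gibbs samples, viewed as a point of $(S_N)^k$, is the same in total variation.
\item (Theorem \ref{main}.(iii)) Given $F_2$, the spins of one coupling become macroscopic, and $\log Z_N$ has fluctuations of order $N$.
\item (Theorem \ref{second}) Given $F_2$, the condensate of the pure $p$-spin model takes $2^{p-1}$ equally likely positions if $\alpha<p$. If $\alpha>p$ and the couplings have no atoms, it takes one position up to sign.
\end{itemize}

For tails $o(s^{-2p})$ the event $F_1$ has probability tending to one. Then every asymptotic statement about the averaged law of finitely many replicas, such as ultrametricity or the Ghirlanda--Guerra identities, holds if and only if it holds in the Gaussian model. To our knowledge this is new even for Rademacher couplings. For tails of exact order $s^{-2p}$ both events have positive limiting probability, so an asymptotically Gaussian glass and a condensed phase occur at the same temperature.

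The main difficulty is to prove that the Gibbs measure is delocalized. The Lindeberg method needs this as an input, and neither a resolvent nor a description of the Gibbs measure is available. We apply the Lindeberg method to an exponential moment of the localized mass, and bound the error by a small multiple of a moment of the same kind. The resulting inequality improves under iteration. The only property of the Gaussian model used in this step is rotational invariance, which is why the argument covers all phases at once.

\subsection{Related works}

For Ising spins, universality of the free energy is proved in \cite{CH,Cha}, and universality of the Gibbs measure is studied in \cite{AC,YTC}. Localization cannot occur in that setting. The Ising model with heavy tails is treated in \cite{CB,JL,CKS}.

For the spherical $2$-spin model, the fluctuations for light-tailed Wigner matrices were found by Baik and Lee \cite{BL}. The tail exponent $4$ is the threshold for the largest eigenvalue \cite{Sos,ABP,LY}. For mixed spherical models with $\alpha<2$, Kim \cite{Kim25} reduced the Hamiltonian to a sum of disjoint monomials and showed that ultrametricity can fail. The first assertion of Theorem \ref{main}.(iii) is due to Kim \cite{Kim26} for regularly varying couplings. We prove it under our assumptions because the same estimates are needed for the other assertions. Universality of the annealed complexity for Gaussian-divisible couplings is studied in \cite{CLS,KM}.

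We use several earlier ideas. Our leading-order estimate adapts the decomposition by localized coordinates in \cite{SS}. Self-improving comparison along a Bernoulli interpolation was developed for resolvents by Knowles and Yin \cite{KY}. The counting argument in Lemma \ref{lem:Gamma} is in the spirit of Kahn and Szemer\'edi \cite{FKS}.

\subsection{Organization of the paper}

Section \ref{sec:result} contains the model and the main results. Section \ref{sec:prelim} collects the estimates used in the proofs. Sections \ref{sec:deloc} and \ref{sec:cond} treat the delocalized regime $F_1$ and the condensed regime $F_2$. The statements of Section \ref{sec:prelim} are proved in Appendix \ref{app}.

\section{Definitions and main results}\label{sec:result}

\begin{rem}[Notational remark]
The constants $C,c>0$ do not depend on $N$ and may change from line to line. We write $\mu$ for the uniform probability measure on $S_N$, $R(\sigma,\tau)=\sigma\cdot\tau/N$ for the overlap, and $\|\sigma\|_S^2=\sum_{i\in S}\sigma_i^2$. Convergence in distribution is denoted by $\Rightarrow$.
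\end{rem}

\subsection{Definitions}

Fix $P\ge3$. For $3\le p\le P$, let $\cI_p$ be the set of multisets of size $p$ in $\{1,\dots,N\}$, and let $\cI=\bigcup_p\cI_p$. If $I\in\cI_p$ has $n_I$ distinct orderings, put
\[
x_I(\sigma)=\sqrt{n_I}\,N^{-(p-1)/2}\prod_{i\in I}\sigma_i,
\qquad\text{so that}\qquad
\sum_{I\in\cI_p}x_I(\sigma)x_I(\tau)=NR(\sigma,\tau)^p .
\]
For an array $J=(J_I)_{I\in\cI}$, let $H_J=\sum_IJ_Ix_I$.

\begin{defn}[Couplings]\label{def:J}
The couplings $J_I$ are independent. Those of degree $p$ are copies of a variable $J^{(p)}$, whose law may depend on $N$. With $\bar J=J^{(p)}\one(|J^{(p)}|\le\sqrt N)$ and $c_p=\sqrt{p!}\,p^{-p/2}$, we assume:
\begin{enumerate}[({A}1)]
\item $\E\bar J=o(N^{-(p+1)/2})$, \ $v_{p,N}:=\E\bar J^2\to v_p\in[0,\infty)$, and $\E\bar J^4=O(1)$.
\item $\P(|J^{(p)}|>s)\le N^{o(1)}s^{-2p}$, uniformly in $1\le s\le\sqrt N$.
\item $\theta_{p,N}:=c_pN^{-1/2}\max_{I\in\cI_p}|J_I|\Rightarrow\theta_p$, where $\theta_p$ is finite and has no atom in $(0,\infty)$.
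\end{enumerate}
\end{defn}

\begin{rem}\label{rem:ex}
Let $X$ have a fixed law, and let $b_N=\inf\{t:\P(|X|>t)\le1/|\cI_p|\}$. Each degree may be of any of the following types.
\begin{itemize}
\item \emph{Light:} $\E X=0$, $s^{2p}\P(|X|>s)\to0$, and $J^{(p)}=X$. Then $v_p=\E X^2$ and $\theta_p=0$.
\item \emph{Critical:} $\E X=0$, $s^{2p}\P(|X|>s)\to A\in(0,\infty)$, and $J^{(p)}=X$. Then $v_p=\E X^2$ and $\P(\theta_p\le t)=\exp(-A(c_p/t)^{2p}/p!)$.
\item \emph{Heavy:} $\P(|X|>s)$ is regularly varying of index $-\alpha$ with $0<\alpha\le2p$, $b_N/\sqrt N\to\infty$, $\E X=0$ if $\alpha>1$, and $J^{(p)}=\sqrt NX/b_N$. Then $v_p=0$ and $\P(\theta_p\le t)=\exp(-(c_p/t)^\alpha)$.
\end{itemize}
The last normalization is that of \cite{KL,Kim25,Kim26}, up to constants. Here $b_N=N^{p/\alpha+o(1)}$, and (A2) follows from Potter's bounds. Karamata's theorem gives $|\E\bar J|\le N^{1/2-p+o(1)}$ and
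\begin{equation}\label{eq:kar}
\E\bar J^{\,r}\le C(\sqrt N/b_N)^r+N^{r/2-p+o(1)},\qquad r=2,4,
\end{equation}
which imply (A1).
\end{rem}

\begin{defn}[Partition function]
Let $H_0$ be an independent centered Gaussian field with covariance $N(v_1R+v_2R^2)$, where $v_1,v_2\ge0$ may vanish. For fixed $\beta\in(0,\infty)$, set
\[
H=H_0+H_J,\qquad Z_N=\int e^{\beta H}\dd\mu .
\]
The Gibbs measure is $Z_N^{-1}e^{\beta H}\dd\mu$. We write $\sigma^1,\sigma^2,\dots$ for independent samples from it and $\la\cdot\ra$ for the average over them. The \emph{Gaussian model} is obtained by replacing $J^{(p)}$ with a centered Gaussian variable of variance $v_{p,N}$. Its partition function is $Z_N^G$ and its samples are $\tau^1,\tau^2,\dots$.
\end{defn}

Let $\zeta$ be a polynomial with nonnegative coefficients and $\zeta(0)=0$. By \cite{Tal,Chen}, for the centered Gaussian field with covariance $N\zeta(R)$, the free energy $N^{-1}\E\log Z_N$ converges to
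\[
\CS(\zeta)=\frac12\inf_x\Big\{\beta^2\int_0^1\zeta'(t)x(t)\dd t+\int_0^{\hat q}\frac{\dd t}{\int_t^1x(s)\dd s}+\log(1-\hat q)\Big\}.
\]
The infimum is over distribution functions $x$ on $[0,1]$ with $x(\hat q)=1$ for some $\hat q<1$.

\begin{defn}[Thresholds]
Let $\xi(t)=\sum_{p=1}^Pv_pt^p$ and $\xi_q(t)=\xi(q+(1-q)t)-\xi(q)$. Define
\[
f(q)=\CS(\xi_q)+\frac12\log(1-q),\qquad
\theta_p^c=\inf_{0<q<1}\frac{f(0)-f(q)}{\beta q^{p/2}},
\]
with $f(1)=-\infty$. Let $F_1=\{\theta_{p,N}<\theta_p^c\text{ for all }3\le p\le P\}$, and let $F_2$ be its complement.
\end{defn}

Lemma \ref{lem:slice} shows that $f(0)-f(q)\ge q/2$, so $1/(2\beta)\le\theta_p^c<\infty$.

\subsection{Main results}

\begin{thm}\label{main}
Suppose that (A1)--(A3) hold, and fix $\beta\in(0,\infty)$.
\begin{enumerate}[(i)]
\item $\P(F_1)\to\pi_\beta:=\prod_{p=3}^P\P(\theta_p<\theta_p^c)$.

\item Suppose that $\pi_\beta>0$, and fix $k\geq1$. The model conditioned on $F_1$ can be coupled with the Gaussian model so that, for some $\delta_N\to0$,
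\[
\P\Big(|\log Z_N-\log Z_N^G|\le\delta_N\ \text{ and }\ (\sigma^1,\dots,\sigma^k)=(\tau^1,\dots,\tau^k)\Big)\to1 .
\]

\item Suppose that $\pi_\beta<1$. Given $F_2$, in probability,
\begin{equation}\label{eq:var}
\frac1N\log Z_N-\max_{3\le p\le P,\ 0\le q<1}\big\{f(q)+\beta\theta_{p,N}\,q^{p/2}\big\}\to0 .
\end{equation}
Let $(p_*,q_*)$ attain the maximum, and let $J_{I_*}$ be the coupling of degree $p_*$ with the largest modulus. With conditional probability tending to one, a Gibbs sample satisfies
\[
\frac{\sigma_i^2}{N}=\frac{q_*}{p_*}+o(1)\quad(i\in I_*),\qquad
\max_{i\notin I_*}\frac{\sigma_i^2}{N}=o(1),\qquad
J_{I_*}\prod_{i\in I_*}\sigma_i>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from (A3) and independence. Part (ii) is deduced from Proposition \ref{prop:F1} in Section \ref{sec:deloc}, and part (iii) is Proposition \ref{prop:F2} in Section \ref{sec:cond}.
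\end{proof}

Part (ii) with $k=1$ shows that the averaged law of a Gibbs sample is uniform on $S_N$, up to $o(1)$ in total variation. For light and critical couplings we have $v_{p,N}=v_p+o(1/N)$, and the proof shows that $v_{p,N}$ may then be replaced by $v_p$ in the Gaussian model. As an example, Subag \cite[Theorem 2]{Subag} proved that for the pure Gaussian model at large $\beta$, $\log Z_N^G$ is tight around an explicit deterministic sequence. Given $F_1$, the same now holds for light and critical couplings, with the same sequence.

The transition in Theorem \ref{main} is of first order. Indeed, on $F_2$ we have $\beta\theta_{p_*,N}q_*^{p_*/2}\ge q_*/2$, so the mass $q_*$ of the condensate stays away from zero near the threshold. For $\xi=0$ and $p=2$, the same formulas give the threshold $1/(2\beta)$ and the free energy $\beta\theta-\frac12\log(2e\beta\theta)$ of \cite{KL}.

Theorem \ref{main}.(iii) leaves $2^{p_*-1}$ possibilities for the vector $s(\sigma)=(\operatorname{sign}\sigma_i)_{i\in I_*}$. Our second result determines their weights in the pure model.

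\begin{thm}\label{second}
Suppose that $H_0=0$ and that only one degree $p$ is present. Let the couplings be heavy with exponent $\alpha$, or critical with $\alpha=2p$, as in Remark \ref{rem:ex}. Given $F_2$, the following hold in probability.
\begin{enumerate}[(i)]
\item If $\alpha<p$, the total variation distance between the Gibbs measures of $H$ and of the monomial $J_{I_*}x_{I_*}$ tends to $0$. In particular, each of the $2^{p-1}$ sign vectors has weight $2^{1-p}+o(1)$.
\item If $p<\alpha\le2p$ and $X$ has no atoms, there is a vector $s$, depending on the disorder, such that $\la\one(s(\sigma)=\pm s)\ra\to1$.
\item If $\alpha<2p$, then $R(\sigma^1,\sigma^2)-q_*\,s(\sigma^1)\cdot s(\sigma^2)/p\to0$.
\end{enumerate}
\end{thm}

For instance, let $p\ge7$ and $\alpha<p$. Flipping two disjoint pairs of signs gives three states with absolute overlaps $q_*(p-4)/p$, $q_*(p-4)/p$, and $q_*|p-8|/p$, which violate ultrametricity. For $p<\alpha<2p$ and $X$ without atoms, the absolute overlap concentrates at $q_*$. Thus the failure of ultrametricity found in \cite{Kim25} for $\alpha<2$ persists up to $\alpha=p$, and its mechanism disappears beyond that value.

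\begin{rem}
The quadratic couplings are taken to be Gaussian because Theorem \ref{main}.(ii) is false for general ones: their fourth moment affects $\log Z_N$ at order one \cite{BL}. We do not resolve fluctuations that tend to zero, the lower-order terms in \eqref{eq:var}, or the case $\alpha=p$ of Theorem \ref{second}. The proof of Theorem \ref{second}.(ii) uses the couplings with repeated indices.
\end{rem}

\subsection{Strategy of the proof}

Throughout the proof we fix
\[
\kappa=\frac1{20P},\qquad L=N^{1/2-\kappa},\qquad K=N^{1/(100P^2)},\qquad m(\sigma)=\sum_i\sigma_i^2\,\one(|\sigma_i|>K).
\]
We call $m(\sigma)$ the localized mass. The few couplings larger than $L/2$ change the Hamiltonian by at most $o(1)+CN^{-1/2}m^{3/2}$. We remove them and study
\[
\Delta_\eps=\log\la e^{\eps m}\ra
\]
for the remaining couplings. A leading-order comparison gives $\Delta_\eps\le N^{1-c}$. We then show that the tail of $\Delta_\eps$ is at most $N^{-c}$ times a tail of $\Delta_{2\eps}$, up to a negligible Gaussian term. Iteration gives $\Delta_\eps\le K^{3P+2}$.

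With delocalization at hand, a second Lindeberg argument compares the model with the Gaussian one. For $p=3$ the third-order terms are not absolutely small, and we cancel them by a sign flip. Finally, we restore the large couplings. They matter only where $m$ is of order $N$, and the leading-order estimate decides whether that region is negligible or dominant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of heavy-tailed couplings}

Let $\cB=\{I:|J_I|>L/2\}$ index the \emph{big} couplings, and let $S_*=\bigcup_{I\in\cB}I$. Form $J^\circ$ from $J$ by replacing each big coupling with an independent sample from its law conditioned on $|J_I|\le L/2$. Then $J^\circ$ has independent entries, and it is independent of $\cB$ and $(J_I)_{I\in\cB}$. Put
\[
\hJ=J^\circ-\E J^\circ,\qquad \hv_p=\E\hJ_I^{\,2}\quad(I\in\cI_p),\qquad V=H_J-H_{\hJ}.
\]

\begin{lem}\label{lem:trunc}
We have $|\hJ_I|\le L$, $\E\hJ_I^{\,4}\le C$, and $\hv_p=v_{p,N}+o(1/N)$. With probability tending to one, the multisets in $\cB$ have no repeated elements, are pairwise disjoint, and satisfy $|S_*|\le N^{1/8}$. On this event, if the $\theta_{p,N}$ are bounded, then uniformly on $S_N$,
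\begin{gather}
V=\sum_{I\in\cB}(J_I-J_I^\circ)x_I+o(1),\qquad |V|\le o(1)+CN^{-1/2}m^{3/2},\label{eq:V1}\\
V\le N\max_p\theta_{p,N}(m/N)^{p/2}+o(N).\label{eq:V2}
\end{gather}
\end{lem}

\begin{defn}[Admissible array]
An array is \emph{admissible} if its entries are independent, centered, and bounded by $L$, have fourth moments at most $C_0$, and have variance $\hv_p$ in degree $p$. Here $C_0$ is a large fixed constant. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $D$, its probability is at least $1-N^{-D}$ for $N\ge N_0(D)$, uniformly over admissible arrays.
\end{defn}

In the proofs, $G$ denotes the centered Gaussian array with variances $\hv_p$. Truncate the underlying standard normal variables at $\log N$ and rescale them to variance one. This gives a symmetric admissible array $\hG$, and for every $D$ we have $\sup|H_G-H_{\hG}|\le N^{-D}$ w.o.p. The notation $H$, $Z_N$, $\la\cdot\ra$, $\Delta_\eps$ refers to whichever array is under discussion, and always includes $H_0$.

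The next bound suffices for our purposes; sharper ones can be found in \cite{Boe}.

\begin{lem}\label{lem:norm}
Let $B$ have independent centered entries, and let $\varrho^2=\max_{I'}\sum_{i=1}^NB_{I'+\{i\}}^2$, where $I'$ ranges over multisets of sizes $2,\dots,P-1$. Then
\[
\E\sup|H_B|\le(\log N)^C\sqrt N\,\E\varrho .
\]
If $|B_I|\le CL$ and $\E B_I^2\le v$, this is at most $(\log N)^CN(\sqrt v+N^{-\kappa})$.
\end{lem}

The errors in the Lindeberg method will be measured by
\[
\psi_1(y)=\min(y,y^3),\qquad\psi_2(y)=\min(y^2,y^3),\qquad
\Gamma_I=\psi_1\big((1+|J_I|)|x_I|\big)+\psi_2(|x_I|).
\]

\begin{lem}\label{lem:Gamma}
For an admissible array $J$, w.o.p., the following holds everywhere on $S_N$:
\[
\Gamma:=\sum_I\Gamma_I\le CK^{3P}+(\log N)^C\,m\,\big((m/N)^{1/3}+N^{-\kappa}\big).
\]
\end{lem}

\subsection{Leading-order estimates}

\begin{lem}\label{lem:sphere}
For every $S$, $\int e^{\|\sigma\|_S^2/4}\dd\mu\le C2^{|S|/2}$. Moreover, $\int e^{m/4}\dd\mu\le C$.
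\end{lem}

For $y\in\R^S$ with $|y|^2<N$, let $\mu_y$ be the uniform probability measure on the slice $\{\sigma\in S_N:\sigma|_S=y\}$.

\begin{lem}\label{lem:slice}
The function $q\mapsto\CS(\xi_q)$ is continuous and nonincreasing. Uniformly in $|S|\le N/K^2$ and $y\in\R^S$ with $|y|^2<N$,
\[
\E\log\int e^{\beta(H_0+H_G)}\dd\mu_y=N\,\CS(\xi_{|y|^2/N})+o(N).
\]
\end{lem}

\begin{prop}\label{prop:coarse}
For an admissible array and fixed $q\in(0,1)$, the following hold w.o.p.
\begin{enumerate}[(i)]
\item $\Delta_{1/4}\le N^{1-c}$ and $\log Z_N=Nf(0)+o(N)$.
\item $\log\int_{m\ge qN}e^{\beta H}\dd\mu\le Nf(q)+o(N)$.
\item For any deterministic $S$ with $|S|\le P$ and $y\in\R^S$ with $|y|^2=qN$, we have $\log\int e^{\beta H}\dd\mu_y\ge N\,\CS(\xi_q)-o(N)$.
\end{enumerate}
\end{prop}

\subsection{Replacement of one coupling}

Given two arrays $J,J'$, let $J^\lambda$ have independent entries, the $I$-th being distributed as $J_I$ with probability $\lambda$ and as $J'_I$ otherwise. Write $F_I(t)$ for the value of a function $F$ at $J^\lambda$ with the $I$-th entry set to $t$. Then
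\begin{equation}\label{eq:interp}
\frac{\mathrm d}{\mathrm d\lambda}\E F(J^\lambda)=\sum_I\E\big[F_I(J_I)-F_I(J'_I)\big].
\end{equation}
If $F\ge0$, we also have
\begin{equation}\label{eq:dom}
\E F_I(J_I)+\E F_I(J_I')\le\frac{\E F(J^\lambda)}{\lambda(1-\lambda)} .
\end{equation}
If $J$ and $J'$ are admissible, so is $J^\lambda$.

The following Taylor estimate remains useful when one coupling has a large effect on the Gibbs measure. The point is that the error grows only linearly under the measure at the endpoint $t$.

\begin{lem}\label{lem:taylor}
Let $\nu_0,\nu_1$ be finite nonzero measures and let $x$ be a bounded function. Let $\Phi_j(t)=\log\int e^{tx}\dd\nu_j$, and let $\la\cdot\ra_{j,t}$ be the average under the normalization of $e^{tx}\dd\nu_j$. Let $u=g(\Phi_1-\Phi_0)$, where $g',g'',g'''$ are bounded. Then, for $h=t-s$,
\[
\Big|u(t)-u(s)-hu'(s)-\frac{h^2}2u''(s)\Big|\le C\sum_{j=0,1}\Big(\la\psi_2(|hx|)\ra_{j,s}+\la\psi_1(|hx|)\ra_{j,t}\Big),
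\]
where $C$ depends only on the bounds for the derivatives of $g$.
\end{lem}

\section{Delocalized regime}\label{sec:deloc}

Fix $k$. A \emph{test function} is a measurable $\Psi:\R\times(S_N)^k\to\R$ that is $C^4$ in its first argument $y$, with $|\partial_y^r\Psi|\le1$ for $0\le r\le4$. It may depend on $N$, and no regularity in the spins is assumed. For an array $J$, put
\[
F(J)=\la\Psi(\log Z_N,\sigma^1,\dots,\sigma^k)\ra .
\]
The aim of this section is the following result.

\begin{prop}\label{prop:F1}
If $\pi_\beta>0$, then uniformly over test functions,
\[
\E[F(J)\mid F_1]-\E\Psi(\log Z_N^G,\tau^1,\dots,\tau^k)\to0 .
\]
\end{prop}

The key step is delocalization.

\begin{prop}\label{prop:deloc}
For every $D$ there is $\eps>0$ such that, for large $N$ and every admissible array,
\[
\P(\Delta_\eps>K^{3P+2})\le N^{-D}.
\]
Moreover, w.o.p., the bound $\la\one(m>K^{4P})\ra\le e^{-K}$ holds for every array obtained by changing at most one entry within $[-L,L]$.
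\end{prop}

\begin{proof}
Define
\[
T(\eps,M)=\sup\E(\Delta_\eps-M)_+,
\]
where the supremum is over admissible arrays. We claim that there is $c>0$ such that, for $0<\eps\le1/8$, $M\ge K^{3P+1}$, and $N\ge N_0(\eps,D)$,
\begin{equation}\label{eq:rec}
T(\eps,6M)\le N^{-c}\,T(2\eps,M)+N^{-D}.
\end{equation}

\emph{Step 1: the total error.} Let $\la\cdot\ra_\eps$ be the Gibbs average tilted by $e^{\eps m}$. The function $\eps\mapsto\Delta_\eps$ is nonnegative and convex, with derivative $\la m\ra_\eps$. Hence $\la m\ra\le\la m\ra_\eps\le\Delta_{2\eps}/\eps$. Also, $\la e^{m/8}\ra$ and $\la e^{m/8}\ra_\eps$ are at most $e^{\Delta_{1/4}}$. By Proposition \ref{prop:coarse}.(i), after decreasing $c$, both measures w.o.p.\ give mass at most $e^{-\sqrt N}$ to $\{m>N^{1-c}\}$. Lemma \ref{lem:Gamma} then gives, w.o.p.,
\begin{equation}\label{eq:total}
\la\Gamma\ra+\la\Gamma\ra_\eps\le CK^{3P}+\eps^{-1}N^{-c}\Delta_{2\eps},
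\end{equation}
with $c$ independent of $\eps$. On the exceptional event we use $\Gamma\le N^C$.

\emph{Step 2: stability.} Since $\|\sigma\|_\infty^2\le\min(K^2+m,N)$, we have
\[
L|x_I|\le CLN^{-1}\|\sigma\|_\infty^3\le CN^{-\kappa}(1+m).
\]
Changing the $I$-th entry from $t$ to $t'$ within $[-L,L]$ therefore changes $\beta H$ by at most $\eta(1+m)$, where $\eta=CN^{-\kappa}$. Applying Jensen's inequality to the denominator of the new Gibbs average, we get
\begin{equation}\label{eq:stab}
\Delta_\eps(t')\le\Delta_{\eps+\eta}(t)+\Delta_\eta(t)+2\eta\le2\Delta_{2\eps}(t)+1 .
\end{equation}

\emph{Step 3: interpolation.} Choose a smooth $g$ with $(y-6M)_+\le g(y)\le(y-5M)_+$ whose first three derivatives are bounded by an absolute constant. Apply \eqref{eq:interp} to $g(\Delta_\eps)$, an admissible array $J$, and $J'=\hG$.

Fix $I$, and condition on $H_0$ and the other entries. Let $u(t)=g(\Delta_\eps(t))$. Either $u$ vanishes on $[-L,L]$, or \eqref{eq:stab} gives $\Delta_{2\eps}(t)\ge2M$ for all $|t|\le L$. In the second case we use Lemma \ref{lem:taylor} with $x=\beta x_I$. As the base point $s$ we take an independent copy of $J_I$ conditioned on $|J_I|\le2C_0^{1/4}$, an event of probability at least $1/2$.

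The Taylor polynomial has the same expectation at $t=J_I$ and at $t=\hG_I$, because the first two moments agree. For the remainder, note that $|h|\le C(1+|t|)$ and that $\psi_j(by)\le b^3\psi_j(y)$ for $b\ge1$. In the $\psi_2$ term the measure does not depend on $t$, and $\E(1+|t|)^3\le C$. In both cases we conclude that
\[
|\E u(J_I)-\E u(\hG_I)|\le C\sum_{t\in\{J_I,\hG_I\}}\E\Big[\one(\Delta_{2\eps}\ge2M)\big(\la\Gamma_I\ra+\la\Gamma_I\ra_\eps\big)\Big],
\]
where each summand is evaluated with the $I$-th entry equal to $t$.

Now sum over $I$, and use \eqref{eq:dom} and \eqref{eq:total}. On $\{\Delta_{2\eps}\ge2M\}$ we have $K^{3P}\le K^{-1}(\Delta_{2\eps}-M)$ and $\Delta_{2\eps}\le2(\Delta_{2\eps}-M)$. Therefore
\[
\Big|\frac{\mathrm d}{\mathrm d\lambda}\E g(\Delta_\eps(J^\lambda))\Big|\le\frac{C_\eps}{\lambda(1-\lambda)}\Big(N^{-c}T(2\eps,M)+N^{-D-1}\Big).
\]
The derivative is also at most $|\cI|N$, since $0\le\Delta_\eps\le N$. We use this second bound within $N^{-D-P-2}$ of the endpoints, so that integration in $\lambda$ costs only a factor $O(\log N)$.

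In the Gaussian model, rotational invariance and Lemma \ref{lem:sphere} give
\[
\E e^{\Delta_\eps}=\int e^{\eps m}\dd\mu\le C.
\]
Hence $\E g(\Delta_\eps(\hG))\le N^{-D-1}$. This proves \eqref{eq:rec}, with a smaller $c$.

\emph{Step 4: iteration.} Start from $T(1/4,K^{3P+1})\le N$ and apply \eqref{eq:rec} a fixed number $j>(D+1)/c$ of times. This gives $T(2^{-j-2},6^jK^{3P+1})\le3N^{-D}$. The first assertion follows from Markov's inequality. The second follows from \eqref{eq:stab} and $\la\one(m>K^{4P})\ra\le\exp(\Delta_\eps-\eps K^{4P})$, since $4P>3P+2$.
\end{proof}

\begin{lem}\label{lem:compare}
Uniformly over test functions, $\E F(\hJ)-\E F(\hG)=O(N^{-2/5})$.
\end{lem}

\begin{proof}
Write $\partial_I$ for the derivative in the $I$-th entry. We have
\[
\partial_IF=\beta\Big\la\Big(\sum_{l\le k}x_I(\sigma^l)-kx_I(\sigma^{k+1})\Big)\Psi+x_I(\sigma^{k+1})\,\partial_y\Psi\Big\ra .
\]
By induction, for $j\le4$, $\partial_I^jF$ is a linear combination of the terms
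\begin{equation}\label{eq:terms}
\big\la\partial_y^r\Psi\;x_I(\sigma^{l_1})\cdots x_I(\sigma^{l_j})\big\ra,\qquad r\le j,\quad l_1,\dots,l_j\le k+j,
\end{equation}
with coefficients that depend on neither $I$ nor $N$. If $m\le K^{4P}$, then $\|\sigma\|_\infty\le K^{2P}$. Thus Proposition \ref{prop:deloc} gives, w.o.p.\ and uniformly over the value of the $I$-th entry in $[-L,L]$,
\begin{equation}\label{eq:der}
|\partial_I^jF|\le Cd_I^{\,j},\qquad d_I=K^{2P^2}N^{-(|I|-1)/2}.
\end{equation}
These derivatives are always at most $N^C$, so the exceptional events are negligible.

We first estimate a three-replica overlap. Fix $l_1,l_2,l_3$, not necessarily distinct, and put
\[
z_i=\sigma_i^{l_1}\sigma_i^{l_2}\sigma_i^{l_3},\qquad Q=\frac1N\sum_iz_i.
\]
For $i\ne j$, consider the test function $K^{-12P}z_iz_j\one(\max_{r\le3}\|\sigma^{l_r}\|_\infty\le K^{2P})$ of $k+3$ replicas. Reverse the sign of every coupling in which $i$ has odd multiplicity. This amounts to the reflection $\sigma_i\mapsto-\sigma_i$, which preserves the law of $H_0$. It therefore reverses the sign of the expectation of the test function.

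On the other hand, the new array is admissible, and at most $N^{p-1}$ entries of degree $p$ have changed in law. Replace them one at a time and use \eqref{eq:der} for third derivatives. The expectation changes by at most
\[
C\sum_{p\geq3}N^{p-1}K^{6P^2}N^{-3(p-1)/2}\le CK^{6P^2}/N.
\]
So the expectation itself is $O(K^{6P^2}/N)$. Summing over $i,j$, we find that every admissible array satisfies
\begin{equation}\label{eq:Q}
\E\la Q^2\ra\le CK^{10P^2}/N .
\end{equation}

Now apply \eqref{eq:interp} to $\hJ$ and $\hG$. Expand at $t=0$ to third order. Moving the third derivative from $0$ to the actual entry costs a fourth-order error. Since $\hG$ is symmetric,
\[
\frac{\mathrm d}{\mathrm d\lambda}\E F(J^\lambda)=\sum_I\Big(\frac{\E\hJ_I^{\,3}}6\,\E\,\partial_I^3F(J^\lambda)+O(d_I^4)\Big).
\]
We have $\sum_Id_I^4+\sum_{|I|\ge4}d_I^3=O(N^{-2/5})$. For $|I|=3$ the third moment does not depend on $I$, so we may sum over $I$ inside \eqref{eq:terms}. For replicas with $\|\sigma^l\|_\infty\le K^{2P}$,
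\[
\sum_{I\in\cI_3}x_I(\sigma^{l_1})x_I(\sigma^{l_2})x_I(\sigma^{l_3})=\sqrt6\,Q^3+O(K^{18P}/N),\qquad|Q|\le K^{6P},
\]
where the error comes from repeated indices. By \eqref{eq:Q}, the terms with $|I|=3$ contribute $O(K^{12P^2}/N)$. Integration in $\lambda$ completes the proof.
\end{proof}

To restore the big couplings, we use the following reduction, both here and in Section \ref{sec:cond}. Since $\theta_p^c>0$, the event $F_1$ is determined by the big couplings for large $N$. These also determine $\theta_{p,N}$ up to $O(N^{-\kappa})$, and they are independent of $\hJ$ and $H_0$. We may therefore condition on them. By Skorokhod's representation, we may assume that they are deterministic, satisfy the conclusions of Lemma \ref{lem:trunc}, and that $\theta_{p,N}\to\theta_p\ne\theta_p^c$.

Put $\cE(q)=\max_p\theta_pq^{p/2}$, and let $\mathcal Q\subset[0,1]$ be closed. Cover $\mathcal Q$ by short intervals, and apply \eqref{eq:V2} and Proposition \ref{prop:coarse}.(i),(ii) on each. With probability tending to one,
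\begin{equation}\label{eq:upper}
\frac1N\log\int_{m/N\in\mathcal Q}e^{\beta(H_0+H_J)}\dd\mu\le\max_{q\in\mathcal Q}\{f(q)+\beta\cE(q)\}+o(1).
\end{equation}
If the integral is further restricted to $\{V\le N\cE(m/N)-\delta N\}$, the same argument improves the bound by $\beta\delta$.

\begin{proof}[Proof of Proposition \ref{prop:F1}]
If $\la|e^{\beta U}-1|\ra=o(1)$, then adding $U$ to the Hamiltonian changes $\log Z_N$ by $o(1)$ and the Gibbs measure by $o(1)$ in total variation. It therefore changes $F$ by $o(1)$, uniformly over test functions.

We verify this condition for $U=V$ and the Gibbs measure of $\hJ$, given $F_1$. Take $\eps$ from Proposition \ref{prop:deloc} with $D=1$. By \eqref{eq:V1}, there is $\delta>0$ such that $\beta|V|\le o(1)+\eps m/2$ whenever $m\le\delta N$. We divide the sphere into three regions.
\begin{itemize}
\item On $\{m\le K^{4P}\}$, we have $V=o(1)$ by \eqref{eq:V1}.
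\item The contribution of $\{K^{4P}<m<\delta N\}$ is at most $C\exp(\Delta_\eps-\eps K^{4P}/2)$, which tends to $0$ in probability.
\item The region $\{m\geq\delta N\}$ has vanishing Gibbs mass. Since $\theta_p<\theta_p^c$ for all $p$, the maximum of $f+\beta\cE$ on $[\delta,1]$ is strictly below $f(0)$. By \eqref{eq:upper} and Proposition \ref{prop:coarse}.(i), $\la e^{\beta V}\one(m\ge\delta N)\ra\to0$ in probability.
\end{itemize}
As $\hJ$ is independent of $F_1$, we obtain $\E[F(J)\mid F_1]=\E F(\hJ)+o(1)$. By Lemma \ref{lem:compare}, this equals $\E F(G)+o(1)$.

It remains to change the variances from $\hv_p$ to $v_{p,N}$. Both Gaussian models arise from the one with variances $\min(\hv_p,v_{p,N})$ by adding an independent centered Gaussian field $U$. By Lemma \ref{lem:trunc}, $U$ has pointwise variance $o(1)$, so $\E\la|e^{\beta U}-1|\ra\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.(ii)]
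Let $\gamma$ be an independent standard normal variable, and fix $\eta>0$. For any measurable $\varphi$ with $|\varphi|\le1$, the function $\E\varphi(y+\eta\gamma,\sigma^1,\dots,\sigma^k)$ is a test function, up to a factor depending only on $\eta$. By Proposition \ref{prop:F1}, the law of $(\log Z_N+\eta\gamma,\sigma^1,\dots,\sigma^k)$ given $F_1$ is within $o(1)$ of its Gaussian counterpart in total variation. This remains true if $\eta=\eta_N\to0$ slowly enough. A maximal coupling of the two laws proves the claim with $\delta_N=\sqrt{\eta_N}$.
\end{proof}

\section{Condensed regime}\label{sec:cond}

For $I\in\cB$, let $q_I=\|\sigma\|_I^2/N$ and $\theta_I=c_p|J_I|/\sqrt N$, where $p=|I|$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
|J_Ix_I(\sigma)|\le N\theta_Iq_I^{p/2},
\end{equation}
with equality exactly when all $|\sigma_i|$, $i\in I$, are equal.

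\begin{prop}\label{prop:F2}
The assertions of Theorem \ref{main}.(iii) hold. Moreover, given $F_2$, a Gibbs sample satisfies $\sum_{I\in\cB\setminus\{I_*\}}q_I\to0$ in probability.
\end{prop}

\begin{proof}
We first rule out ties. The function $\theta\mapsto\max_q\{f(q)+\beta\theta q^{p/2}\}$ is convex, and it is strictly increasing for $\theta>\theta_p^c$. Its maximizer $q$ is unique wherever it is differentiable, which excludes only countably many $\theta$. The $\theta_p$ are independent and have no positive atoms. Hence, on the event that some $\theta_p>\theta_p^c$, the limiting problem almost surely has a unique maximizer $(p_*,q_*)$, and $0<q_*<1$. The maximizers in \eqref{eq:var} converge to it.

By (A3), the largest rescaled couplings of each degree converge to a Poisson process whose intensity has no atoms. We include the second largest one in the Skorokhod representation. We may then assume that, for some $c>0$,
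\begin{equation}\label{eq:gap}
\theta_Iq_*^{|I|/2}\le\cE(q_*)-c\qquad\text{for all }I\in\cB\setminus\{I_*\}.
\end{equation}

The upper bound in \eqref{eq:var} is \eqref{eq:upper}. For the lower bound, take $y\in\R^{I_*}$ with $y_i^2=q_*N/p_*$ and $J_{I_*}\prod_i y_i>0$. On the slice $\sigma|_{I_*}=y$, the coupling $J_{I_*}$ contributes $N\cE(q_*)+o(N)$.

The other big couplings cost only $o(N)$ on this slice. Indeed, the proof of Proposition \ref{prop:coarse}.(iii) gives its lower bound with the integral restricted to $\max_{i\notin I_*}|\sigma_i|\le K$, and there they contribute $o(1)$. Thus the integral over the slice is at least $\exp(N\CS(\xi_{q_*})+N\beta\cE(q_*)-o(N))$.

The Hamiltonian is $N^C$-Lipschitz w.o.p., so the same bound holds for all $y'$ within distance $N^{-C}$ of $y$. The $\mu$-measure of the union of these slices is $(1-q_*)^{N/2}N^{-O(1)}$. This proves \eqref{eq:var}.

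Compare this lower bound with \eqref{eq:upper} and the sentence following it. The Gibbs measure concentrates where $m/N=q_*+o(1)$ and $V/N\ge\cE(q_*)-o(1)$. There we have $\sum_{I\in\cB}q_I\le(m+K^2|S_*|)/N=q_*+o(1)$, and
\[
\cE(q_*)-o(1)\le\frac1N\sum_{I\in\cB}J_Ix_I\le\sum_{I\in\cB}\theta_Iq_I^{|I|/2}\le\sum_{I\in\cB}\frac{q_I}{q_*}\,\theta_Iq_*^{|I|/2}+o(1).
\]
By \eqref{eq:gap}, this forces $\sum_{I\ne I_*}q_I\to0$ and $q_{I_*}\to q_*$. It also forces $J_{I_*}x_{I_*}>0$ and asymptotic equality in \eqref{eq:amgm} for $I_*$. The coordinates in $I_*$ then carry all but $o(N)$ of the localized mass, so every other coordinate is $o(\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $\alpha<2p$, then $\hv_p\le N^{-c}$ by \eqref{eq:kar}. Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:smallbulk}
\sup|H_{\hJ}|=o(N)\quad\text{in probability.}
\end{equation}

(i) For $\alpha<p$, \eqref{eq:kar} gives $N\hv_p\to0$. Let $\la\cdot\ra_*$ be the Gibbs average of the monomial. Write $\sigma=(\sqrt Ny,\rho\omega)$, where $y\in\R^{I_*}$, $|y|^2+\rho^2=1$, and $\omega$ lies on the sphere of radius $\sqrt N$ in the other coordinates. Under $\la\cdot\ra_*$, the vector $\omega$ is uniform. Expand
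\[
H_{\hJ}(\sigma)=\sum_{I'}\rho^{\,p-|I'|}\Big(\prod_{i\in I'}y_i\Big)h_{I'}(\omega),
\]
where $I'$ ranges over the boundedly many multisets in $I_*$ of size at most $p$.

Each $h=h_{I'}$ is a homogeneous polynomial. Orthogonality of the couplings gives
\[
\E\la h^2+|\nabla h|^2\ra_*\le CN\hv_p\to0 .
\]
The $h_{I'}(\omega)$ are the coefficients of a polynomial in $p+1$ variables, so $\sup|h|\le C\sup|H_{\hJ}|=o(N)$. By polarization, the Hessian of $h$ has norm $o(1)$ on the ball, and hence $|\nabla h|$ is $o(1)$-Lipschitz. Concentration on the sphere now gives $\la e^{b|\nabla h|^2}\ra_*\to1$ for every fixed $b$.

The uniform measure on this sphere satisfies a logarithmic Sobolev inequality with a bounded constant. By \cite{BG}, every smooth $\varphi$ therefore satisfies $\int e^{\varphi-\int\varphi}\le\int e^{C|\nabla\varphi|^2}$. So $\la e^{bh}\ra_*\to1$ for every fixed real $b$. As $h\to0$ in $L^2$, it follows that $\la e^{b|h|}\ra_*\to1$. H\"older's inequality then gives $\la|e^{\beta H_{\hJ}}-1|^2\ra_*\to0$.

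Next let $V'=H_J-H_{\hJ}-J_{I_*}x_{I_*}$ and $S'=S_*\setminus I_*$. Since $\sqrt NJ^\circ_{I_*}\to0$ in probability, \eqref{eq:V1} and \eqref{eq:amgm} give $|V'|\le o(1)+CN^{-1/2}\|\sigma\|_{S'}^3$. This is $o(1)$ when $\|\sigma\|_{S'}^2\le N^{1/4}$. On $\mathcal C=\{\|\sigma\|_{S'}^2\le\delta N\}$, it is at most $o(1)+C\sqrt\delta\,\|\omega\|_{S'}^2$. For small $\delta$, Lemma \ref{lem:sphere} and $|S'|\le N^{1/8}$ yield $\la\one_{\mathcal C}|e^{\beta V'}-1|^2\ra_*\to0$.

Combining the two estimates, we get $\la\one_{\mathcal C}|e^{\beta(H_J-J_{I_*}x_{I_*})}-1|\ra_*\to0$. The set $\mathcal C$ has mass tending to one under both Gibbs measures, by Lemma \ref{lem:sphere} and Proposition \ref{prop:F2}. This proves convergence in total variation. The weights are equal because the monomial is invariant under flipping any two spins in $I_*$.

(ii) Write $J_I=a_NX_I$. Since $\alpha>p$, we have $a_N\sqrt N\to\infty$. For a sign vector $s$ on $I_*$, let $Z_s$ be the partition function restricted to $\{s_i\sigma_i\ge\delta\sqrt N\text{ for all }i\in I_*\}$. By Proposition \ref{prop:F2}, these sets carry all but $o(1)$ of the Gibbs measure, outside an event whose limiting probability vanishes as $\delta\to0$.

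Let $s\ne\pm s'$. Choose $i,j\in I_*$ with $s_i\ne s_i'$ and $s_j=s_j'$, and let $I'=\{i,j,\dots,j\}\in\cI_p$. The function $x_{I'}$ has opposite signs on the two sets, and modulus at least $\delta^p\sqrt N$ on both. Hence $\log(Z_s/Z_{s'})$ is monotone in $X_{I'}$, with slope at least $2\beta\delta^pa_N\sqrt N$ in modulus.

Given $I_*$ and the other couplings, $X_{I'}$ has the law of $X$ conditioned on $|X|<|X_{I_*}|$. On $F_2$ this event has probability at least $1/2$ for large $N$. For fixed $b$, the inequality $|\log(Z_s/Z_{s'})|\le b$ confines $X_{I'}$ to an interval of length $o(1)$. Its probability tends to zero because $X$ has no atoms. A union bound over $s,s'$ proves (ii).

(iii) By \eqref{eq:smallbulk} and \eqref{eq:V1}, the Gibbs measure has density $e^{o(N)}$ with respect to that of $\sum_{I\in\cB}J_Ix_I$. The latter is invariant under rotations of the coordinates outside $S_*$. Under it, these coordinates contribute more than $\delta$ in modulus to the overlap with probability at most $e^{-c\delta^2N}$. They are therefore negligible under the original Gibbs measure as well. The coordinates in $S_*$ are described by Proposition \ref{prop:F2}.
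\end{proof}

\appendix

\section{Proofs of technical lemmas}\label{app}

We use Chernoff's bound in the following form. If $Y$ is a sum of independent variables with values in $[0,b]$, then
\begin{equation}\label{eq:chernoff}
\P(Y\ge2\E Y+bt)\le e^{-t}.
\end{equation}
We write $\ell=(\log N)^2$.

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
By (A2), the range $L/2<|J_I|\le\sqrt N$ contributes at most $N^{o(1)}L^{1-2p}$ to the mean and $N^{o(1)}L^{2-2p}$ to the second moment. With (A1), this gives $\E J_I^\circ=o(N^{-(p+1)/2})$ and the stated properties of $\hJ$. By the Cauchy--Schwarz inequality, $|\sum_{I\in\cI_p}x_I|\le N^{(p+1)/2}$. The identity in \eqref{eq:V1} follows.

The expected size of $\cB$ is at most $N^{2P\kappa+o(1)}=N^{1/10+o(1)}$. The expected number of big multisets with a repeated element, and of intersecting pairs of big multisets, is at most $N^{-4/5+o(1)}$. This proves the claims on $\cB$.

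For the bounds on $V$, apply \eqref{eq:amgm} with $|J_I^\circ|\le L$ and $\sum_{I\in\cB}q_I\le(m+K^2N^{1/8})/N$. It remains to note that $q^{3/2}$ and $\max_p\theta_{p,N}q^{p/2}$ are convex and vanish at $0$, and hence are superadditive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
It suffices to treat one degree $p$. By symmetrization, we may multiply the entries by independent signs and condition on $B$. Let $T$ be the symmetric tensor with entries $\pm B_I/\sqrt{n_I}$, so that $\sup|H_B|=\sqrt N\sup_{|u|=1}|T(u,\dots,u)|$.

Call a unit vector flat if its nonzero coordinates have equal modulus. By summation by parts on the ordered coordinates, every unit vector is a positive combination of flat vectors with total weight at most $C\sqrt{\log N}$.

Take flat vectors $u_1,\dots,u_p$ whose largest support has size $j$. Then $T(u_1,\dots,u_p)$ is a Rademacher sum of variance at most $p!\,\varrho^2/j$. There are at most $(2N+1)^{pj}$ such tuples. Hoeffding's inequality and a union bound show that the expected maximum over all flat tuples is at most $C\varrho\sqrt{\log N}$. This proves the first claim. For the second, \eqref{eq:chernoff} gives $\E\varrho^2\le2Nv+CL^2\ell$.
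\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Gamma}]
Fix $p$. By \eqref{eq:chernoff}, w.o.p.,
\begin{equation}\label{eq:row}
\sum_{I\in\cI_p,\,I\ni i}(1+|J_I|)^3\le CN^{p-1}\qquad\text{for all }i .
\end{equation}
For nonempty sets $A_1,\dots,A_p$, let $\Pi=\prod_l|A_l|$ and $j=\max_l|A_l|$. For dyadic $\lambda\in[1,2L]$, let $n$ be the number of tuples in $A_1\times\dots\times A_p$ whose coupling satisfies $1+|J_I|\ge\lambda$. This condition has probability at most $C\lambda^{-4}$. W.o.p., for all such choices,
\begin{equation}\label{eq:count}
n\le C(\lambda^{-2}\Pi+j\ell),\qquad n\le C(\Pi/j)(N\lambda^{-4}+\ell).
\end{equation}
For the first bound, use \eqref{eq:chernoff} with $t=j\ell$ and a union bound over at most $(N+1)^{pj}$ choices of sets. For the second, apply \eqref{eq:chernoff} to each fiber obtained by fixing $p-1$ indices.

Now fix $\sigma$, and call $i$ large if $|\sigma_i|>K$. We count large indices with multiplicity. We have $\Gamma_I\le2(1+|J_I|)^3|x_I|^3$. By \eqref{eq:row}, the multisets with no large index contribute at most $CK^{3p}$. Those with exactly one contribute at most
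\[
CK^{3p}N^{-1}\sum_{i\text{ large}}|\sigma_i|^3\le CK^{3p}N^{-1/2}m\le N^{-\kappa}m .
\]

Consider the multisets with at least two large indices. Their $\psi_2$ terms sum to at most $\sum x_I^2\le Cm^2/N$. For the $\psi_1$ terms, divide the large indices, and separately the other indices, into $O(\log N)$ classes $A$ on which $1+|\sigma_i|\in[t,2t)$. Then $|A|t^2\le4N$ for all classes, and $|A|t^2\le4m$ for classes of large indices.

Fix classes $A_1,\dots,A_p$, at least two of them large, and restrict to $1+|J_I|\in[\lambda,2\lambda)$. On this block,
\[
(1+|J_I|)|x_I|\le z:=C\lambda m(N\Pi)^{-1/2},
\]
so the block contributes at most $\min(nz,nz^2)$. If $n\le2C\lambda^{-2}\Pi$, this is $O(m^2/N)$. Otherwise \eqref{eq:count} gives $n\le2Cj\ell$. Taking the geometric mean with the second bound in \eqref{eq:count}, we get $n\le C\ell\sqrt\Pi(\sqrt N\lambda^{-2}+1)$. Together with $n\le\Pi$, this yields
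\[
nz\le C\ell m(\lambda^{-1}+N^{-\kappa}),\qquad nz^2\le C\lambda^2m^2/N .
\]
Finally, $\min(\lambda^{-1},\lambda^2m/N)\le(m/N)^{1/3}$, and there are $O((\log N)^{p+1})$ blocks.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
Write $\sigma=\sqrt N\gamma/|\gamma|$ for a standard Gaussian vector $\gamma$. The event $|\gamma|\ge\sqrt N$ is independent of $\sigma$ and has probability at least $c$. On it, $|\sigma_i|\le|\gamma_i|$ for all $i$. The claims follow from $\E e^{\gamma_1^2/4}=\sqrt2$ and $\E e^{\gamma_1^2\one(|\gamma_1|>K)/4}\le1+Ce^{-K^2/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
Let $q=|y|^2/N$. The slice is a sphere in dimension $N-|S|$. On it, the field is a centered Gaussian constant plus a field with covariance $N\xi_q(R')+o(N)$, where $R'$ is the overlap on the slice. By Gaussian interpolation, an expected log-partition function is $\beta^2$-Lipschitz in the covariance, in the supremum norm. This gives continuity in $q$ and, by compactness, the uniform limit.

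The measure $\mu$ is the average over rotations of the uniform measure on a slice. Jensen's inequality therefore gives $\CS(\zeta_r)\le\CS(\zeta)$ for every $\zeta$ and $r$. Since $(\xi_q)_r=\xi_{q+(1-q)r}$, monotonicity follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coarse}]
For a deterministic finite nonzero measure $\nu$ on $S_N$, put
\[
\Lambda_\nu(J)=\log\int e^{\beta(H_0+H_J)}\dd\nu .
\]
This function is convex and $C\sqrt N$-Lipschitz in $J$ and in the Gaussian coefficients of $H_0$. Suppose that the entries are independent, each being bounded by $b\ge1$ or Gaussian with bounded variance. Talagrand's inequality for convex functions and Gaussian concentration \cite{Led} give
\begin{equation}\label{eq:conc}
\P(|\Lambda_\nu-\E\Lambda_\nu|>t)\le C\exp\big(-ct^2/(Nb^2)\big).
\end{equation}
With $b=L$, the deviation is at most $N^{1-\kappa/2}$ w.o.p. It thus suffices to estimate expectations.

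\emph{Step 1: truncation.} Truncate $J_I$ at $\sqrt K$ and center it. Add an independent symmetric two-valued variable to restore the variance $\hv_p$, and call the result $A_I$. Then $|A_I|\le C\sqrt K$, $\E A_I^4\le C$, and $\E(J_I-A_I)^2\le C/K$. By Lemma \ref{lem:norm}, $\E\sup|H_J-H_A|\le N^{1-c}$, so we may work with $A$.

\emph{Step 2: comparison for a fixed pattern.} Let $S_0\subset S$, with $|S_0|\le K^4$ and $|S|\le N/K^2$. Define
\[
\Omega=\{\sigma:\ |\sigma_i|\le K\text{ for }i\notin S,\quad|\sigma_i|\le\sqrt N/K^2\text{ for }i\notin S_0\}.
\]
Call $I$ a \emph{field index} if $I=I'+\{i\}$, with all elements of $I'$ in $S_0$ and $i\notin S$. Let $A^\sharp$ agree with $A$ on the field indices and with $G$ elsewhere. We claim that
\begin{align}
|\E\Lambda_\nu(A)-\E\Lambda_\nu(A^\sharp)|&\le N^{1-c}&&\text{if $\nu$ is supported on $\Omega$,}\label{eq:cl1}\\
|\E\Lambda_\nu(A^\sharp)-\E\Lambda_\nu(G)|&\le N^{1-c}&&\text{if $\nu$ is invariant under the orthogonal group of $\R^{S^c}$.}\label{eq:cl2}
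\end{align}

To prove \eqref{eq:cl1}, first consider the $I$ with all elements in $S$. By Lemma \ref{lem:norm}, their total effect is at most $(\log N)^CN/\sqrt K$ in either array. Every other non-field index has one element outside $S$ and another outside $S_0$, so $|x_I|\le C/K$ on $\Omega$. We replace these entries using \eqref{eq:interp}. Changing such an entry by $t$ changes the Gibbs density by a factor at most $e^{C|t|/K}$, and $|\partial_I^3\Lambda_\nu|\le C\la|x_I|^3\ra$. The derivative in \eqref{eq:interp} is therefore at most $C\E\la\sum|x_I|^3\ra\le CN/K$ in modulus, the sum being over the replaced indices.

To prove \eqref{eq:cl2}, write the field terms as $u(\sigma|_{S_0})\cdot M_A\,\sigma|_{S^c}$. Here $|u|\le C$, and $M_A=(A_{I'+\{i\}})$ has $r\le CK^{4P}$ rows. Define $M_G$ in the same way. The matrices $M_AM_A^{\mathsf T}$ and $M_GM_G^{\mathsf T}$ have the same mean, and their entries have variance $O(N)$. Their expected distance in norm is thus $O(r\sqrt N)$.

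We now use the polar decomposition and the inequality $\|Y^{1/2}-Y'^{1/2}\|\le\|Y-Y'\|^{1/2}$ for positive semidefinite matrices. They give an orthogonal matrix $O$, depending only on $M_A$ and $M_G$, with $\E\|M_AO-M_G\|\le N^{1/3}$. The rest of the Hamiltonian is Gaussian and independent of $M_A$ and $M_G$. It is invariant in law under the orthogonal group of $\R^{S^c}$, because the full Gaussian covariance and the covariance of the field terms both are. The substitution $\sigma|_{S^c}\mapsto O\sigma|_{S^c}$ proves \eqref{eq:cl2}, with error $O(N^{5/6})$.

\emph{Step 3: upper bounds.} Partition the sphere according to the sets
\[
S=\{i:|\sigma_i|>K\},\qquad S_0=\{i:|\sigma_i|>\sqrt N/K^2\}.
\]
There are at most $\exp(CNK^{-2}\log N)$ cells, and $m=\|\sigma\|_S^2$ on each. Let $w\ge0$ be a bounded weight. By \eqref{eq:conc} with $b=C\sqrt K$, w.o.p.\ the weighted log-partition functions of all cells are within $NK^{-1/2}\log N$ of their means. On each cell we apply \eqref{eq:cl1}, drop the restriction to the cell, and apply \eqref{eq:cl2}. This gives
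\begin{equation}\label{eq:w}
\E\log\int w(m)e^{\beta H}\dd\mu\le\max_{|S|\le N/K^2}\E\log\int w(\|\sigma\|_S^2)e^{\beta(H_0+H_G)}\dd\mu+N^{1-c}.
\end{equation}

Take $w(t)=e^{t/4}$. By Jensen's inequality, rotational invariance, and Lemma \ref{lem:sphere}, the right side of \eqref{eq:w} is at most $\E\Lambda_\mu(G)+N^{1-c}$.

Next take $w(t)=\one(t\ge qN)$. Apply \eqref{eq:conc} on an $N^{-C}$-net of points $y\in\R^S$, which has $e^{o(N)}$ elements. Lemma \ref{lem:slice} then gives, w.o.p., $\Lambda_{\mu_y}(G)\le N\CS(\xi_q)+o(N)$ for all $y$ with $|y|^2\ge qN$. Since $\|\sigma\|_S^2/N$ has a beta distribution, $\mu(\|\sigma\|_S^2\ge qN)\le(1-q)^{N/2}e^{o(N)}$. This proves (ii).

\emph{Step 4: lower bounds.} Take $S=S_0=\emptyset$ and $\nu=\mu|_\Omega$, so that $A^\sharp=G$. By rotational invariance, $\Omega$ has Gaussian Gibbs mass at least $1/2$ w.o.p. Hence \eqref{eq:cl1} and \eqref{eq:conc} give $\E\log Z_N\ge\E\Lambda_\mu(G)-N^{1-c}$. Together with Step 3, this proves (i).

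For (iii), take $S_0=S$ and $\nu=\mu_y|_\Omega$. We prove the stronger bound with $\nu$ in place of $\mu_y$, as used in Proposition \ref{prop:F2}.

Suppose first that $v_p>0$ for some $p\ge3$. On the slice, the field terms are $h\cdot\sigma|_{S^c}$. The $h_i$ are independent, bounded by $C\sqrt K$, and have variance $\sum_{p\geq3}p\,\hv_pq^{p-1}\ge c$. Thus $|h|^2\ge cN$ w.o.p. Given $h$, the averaged Gibbs measure of $A^\sharp$ on the slice is invariant under the rotations of $\R^{S^c}$ that fix $h$. The component of a sample along $h$ has coordinates $O(\sqrt K)$, and the orthogonal component has coordinates at most $\log N$ w.o.p. Hence $\Omega$ has Gibbs mass at least $1/2$ w.o.p., and \eqref{eq:conc} gives $\E\Lambda_\nu(A^\sharp)\ge\E\Lambda_{\mu_y}(A^\sharp)-N^{1-c}$. The claim follows from \eqref{eq:cl1}, \eqref{eq:cl2}, and Lemma \ref{lem:slice}.

If $v_p=0$ for all $p\ge3$, Jensen's inequality gives $\E\Lambda_\nu(J)\ge\E\Lambda_\nu(0)$. By the rotational invariance of $H_0$, the right side is $N\CS(\xi_q)+o(N)$.
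\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
By rescaling $x$, we may assume that $h=1$. Let $W$ be the sum on the right side of the claimed bound. Each of $\la|x|\ra_{j,s}$, $\la|x|\ra_{j,t}$, and $\la x^2\ra_{j,s}$ is at most $1+W$. By convexity, $|\Phi_j(t)-\Phi_j(s)|\le1+W$. The left side is therefore at most $C(1+W)$, which suffices if $W\ge1/2$.

Suppose that $W<1/2$. The set $\{|x|>1\}$ has mass at most $W$ under each of the four measures. Let $\Phi_j^\circ$ and $u^\circ$ be defined with $\nu_j$ restricted to $\{|x|\le1\}$. Then $\Phi_j-\Phi_j^\circ=O(W)$ at $s$ and at $t$. The first two derivatives at $s$ are bounded, and they change by $O(\la x^2\one(|x|>1)\ra_{j,s})=O(W)$. So we may replace $u$ with $u^\circ$ at a cost $O(W)$.

Between $s$ and $t$, the restricted measures have densities within a factor $e^2$ of each other. The chain rule and H\"older's inequality give
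\[
|(u^\circ)'''|\le C\sum_j\la|x|^3\one(|x|\le1)\ra_{j,s}\le CW
\]
on this interval. Taylor's theorem completes the proof.
\end{proof}

\end{document}
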